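\documentclass[letterpaper,10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dz}[1]{\frac{\dd #1}{2\pi\ii #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The multi-point formula for discrete time periodic TASEP]{A short proof of the multi-point formula for discrete time periodic TASEP}
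\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Liao's formula for the space-time multi-point distribution of discrete time parallel TASEP on a ring with an arbitrary initial condition. The proof uses neither transition probabilities nor summation identities for Bethe eigenfunctions. Dividing by the Bethe polynomial turns each event $\{x_k(t)\ge a\}$ into one Cauchy integral of a martingale, and the Fredholm determinant then comes from Lagrange interpolation. We also correct two details in the definition of the integrand.
\end{abstract}
\maketitle

\section{Introduction}

On a ring of size $L$, models in the Kardar--Parisi--Zhang (KPZ) class feel the finite geometry at times of order $L^{3/2}$. For the continuous time totally asymmetric simple exclusion process (TASEP), the one-point laws on this scale were found by Prolhac \cite{Pro16} and by Baik and Liu \cite{BL18}. Baik and Liu then obtained joint laws at several space-time points \cite{BL19,BL21}. Their finite-time formula is the input for the construction of the periodic KPZ fixed point in \cite{BLL26}; see \cite{ACS26} for a variational construction.

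Liao \cite{Lia22} extended the finite-time formula to discrete time TASEP with parallel updates. This formula, Theorem~2.2 of \cite{Lia22}, is the main theorem of that paper, and its other results are deduced from it. Liao's proof follows the plan of \cite{BL19,BL21}. It first finds the transition probability by the coordinate Bethe ansatz. It then sums products of transition probabilities, using two summation identities for eigenfunctions; the second is a Cauchy-type identity with a long proof. Finally it quotes \cite[Proposition~4.1]{BL21} to reach a Fredholm determinant. We know of no other proof.

The purpose of this paper is to prove the theorem directly, in its Fredholm form and for all initial conditions. The argument has three steps.
\begin{enumerate}
\item We attach a rational function to each particle and reduce it modulo the Bethe polynomial $q_z$. The exterior product of the remainders of $N$ consecutive particles is a martingale.
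\item Suitably normalized, this product is a polynomial in $z^L$ when $x_k(t)\ge a$, and a polynomial in $z^{-L}$ without constant term when $x_k(t)<a$. One Cauchy integral therefore multiplies it by the indicator of $\{x_k(t)\ge a\}$. Alternating this with the martingale property gives an $N\times N$ determinant formula.
\item That determinant belongs to a linear system in $m$ unknown polynomials. When the polynomials are described by their values at suitable Bethe roots, the system becomes the identity plus Liao's kernel.
\end{enumerate}
Step (2) replaces both the transition probability and the summation identities. All sums are finite. Apart from linear algebra, only the theorems of Cauchy and Rouch\'e are used. We do not revisit the asymptotic analysis by which \cite{Lia22} derives limit theorems from the formula.

Several ingredients have precedents. The martingale is the Bethe eigenfunction of \cite{PP07,Lia22} in another notation, and the row operations in step (1) are of the kind used since Sch\"utz \cite{Sch97}; see \cite{BFS08} for parallel updates. A dichotomy between $z\to0$ and $z\to\infty$ is used in \cite{BL18} and \cite[Section~3]{Lia22} to check the initial condition of the transition probability. What we add is that such a dichotomy produces the indicator itself. Step (3) plays the role of \cite[Proposition~4.1]{BL21}, and the form of the kernel is due to Baik and Liu. Passing from a finite determinant to a Fredholm determinant by factoring a matrix is a familiar idea \cite{BW00}; recent identities of this type are in \cite{BLL26,LT26,Pet26}. A different route to multi-time formulas in continuous time, through scalar products of Bethe vectors, is taken in \cite{Pro20}.

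\subsection*{Outline of the paper}
Section~\ref{sec:model} states the theorem, defines the integrand, and explains two corrections to the definitions in \cite{Lia22}. Steps (1) and (2) rest on the two lemmas of Section~\ref{sec:rem}. Section~\ref{sec:multi} derives the $N\times N$ formula and carries out step (3).

\section{Model and main result}\label{sec:model}

Fix integers $0<N<L$ and a number $0<p<1$, and put $\rho=N/L$. A configuration is a strictly decreasing sequence of integers $(x_i)_{i\in\mathbb Z}$ with $x_{i+N}=x_i-L$. Particle $i$ is \emph{blocked} if $x_{i-1}=x_i+1$, and \emph{free} otherwise. In one time step, the free particles among $1,\dots,N$ independently move one site to the right with probability $p$, and their periodic copies move with them. We write $\mathbb P_{\vec y}$ for the law of the process with $x_i(0)=y_i$.

\subsection{The multi-point distribution formula}

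\begin{theorem}[Liao's formula]\label{thm:main}
Let $\vec y$ be any configuration and let $m\ge1$. For all integers $k_1,\dots,k_m$, $a_1,\dots,a_m$ and $0\le t_1\le\dots\le t_m$,
\begin{equation}\label{eq:main}
\mathbb P_{\vec y}\Big(\bigcap_{\ell=1}^m\{x_{k_\ell}(t_\ell)\ge a_\ell\}\Big)
=\oint\cdots\oint\mathscr C_{\vec y}(\vec z)\,\mathscr D_{\vec y}(\vec z)\,\dz{z_1}\cdots\dz{z_m}.
\end{equation}
The contours are circles about the origin with $0<|z_m|<\dots<|z_1|<r_c$. The radius $r_c$ is given in \eqref{eq:rc}, the factor $\mathscr C_{\vec y}$ in Definition~\ref{def:C}, and the Fredholm determinant $\mathscr D_{\vec y}=\det(I-\mathscr K_1\mathscr K_{\vec y})$ in Definition~\ref{def:D}.
\end{theorem}

The definitions below exclude finitely many points on each circle. The proof shows that the product $\mathscr C_{\vec y}\mathscr D_{\vec y}$ extends analytically across them.

\subsection{Bethe roots}
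The \emph{Bethe polynomial} is the monic polynomial of degree $L$
\[
q_z(w)=w^N(1+w)^{L-N}-z^L(1+pw)^N,
\]
and $\cS_z$ denotes the set of its roots. Put
\begin{equation}\label{eq:rc}
w_c=-\frac{2\rho}{1+\sqrt{1-4p\rho(1-\rho)}}\in(-1,0),\qquad
r_c=\Big(\frac{-w_c}{1+pw_c}\Big)^{\rho}(1+w_c)^{1-\rho},
\end{equation}
and
\[
J(w)=\frac{w(1+w)(1+pw)}{N+Lw+p(L-N)w^2}.
\]
For $z\ne0$, none of $0,-1,-1/p$ is a root of $q_z$, and substituting $q_z(w)=0$ gives
\begin{equation}\label{eq:atroot}
q_z'(w)=\frac{q_0(w)}{J(w)},\qquad q_\zeta(w)=q_0(w)\Big(1-\frac{\zeta^L}{z^L}\Big)\qquad(w\in\cS_z,\ \zeta\in\mathbb C).
\end{equation}
So the roots are simple for all but finitely many $z$, and $\cS_z\cap\cS_\zeta=\emptyset$ when $\zeta^L\ne z^L$.

Call a point $w$ \emph{left} if $|1+w|<1+w_c$, and \emph{right} if $|1+w|>1+w_c$. On the circle $|1+w|=1+w_c$, the function $-(1+pw)/w=1-p+\sum_{n\ge1}(1+w)^n$ has its largest modulus at $w_c$. Hence $|z^L(1+pw)^N|<|q_0(w)|$ on this circle when $|z|<r_c$. By Rouch\'e's theorem, $q_z$ then has $L-N$ left roots and $N$ right roots. We denote these by $\cL_z$ and $\cR_z$, and set
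\[
q_{z,\LL}(w)=\prod_{u\in\cL_z}(w-u),\qquad q_{z,\RR}(w)=\prod_{v\in\cR_z}(w-v).
\]
Both polynomials are analytic in $|z|<r_c$, with $q_{0,\LL}=(1+w)^{L-N}$ and $q_{0,\RR}=w^N$.

\subsection{Functions of the initial condition}
For finite lists of numbers, write
\[
V(w_1,\dots,w_n)=\det[w_j^{n-i}]_{i,j=1}^n=\prod_{i<j}(w_i-w_j),\qquad \Delta(X;Y)=\prod_{x\in X,\,y\in Y}(x-y).
\]
Define the functions $\varphi_1,\dots,\varphi_N$ and the symmetric function $\mathcal F$ by
\[
\varphi_i(w)=w^{N-i}(1+pw)^{i-1}(1+w)^{y_i+i},\qquad
\mathcal F(w_1,\dots,w_N)=\frac{\det[\varphi_i(w_j)]_{i,j=1}^N}{V(w_1,\dots,w_N)}.
\]
The \emph{energy} and the \emph{characteristic function} are
\[
\mathcal E_{\vec y}(z)=\mathcal F(\cR_z),\qquad
\chi_{\vec y}(v,u;z)=\frac{\mathcal F(\cR_z\cup\{u\}\setminus\{v\})}{\mathcal F(\cR_z)}\quad(v\in\cR_z,\ u\in\cL_z).
\]
The energy is analytic in $|z|<r_c$. Since $\varphi_i=w^{N-i}(1+O(w))$, it equals $1$ at $z=0$, so it has finitely many zeros on each circle.

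\subsection{Definition of \texorpdfstring{$\mathscr C_{\vec y}$ and $\mathscr D_{\vec y}$}{C and D}}\label{sec:defs}
Here we assume that $0<|z_m|<\dots<|z_1|<r_c$, that each $q_{z_\ell}$ has simple roots, and that $\mathcal E_{\vec y}(z_1)\neq0$. We set $z_0=z_{m+1}=0$, $k_0=t_0=0$ and $F_0=E_0=1$. For $1\le\ell\le m$, let
\begin{align}
F_\ell(w)&=w^{k_\ell}(1+w)^{-a_\ell-k_\ell}(1+pw)^{t_\ell-k_\ell+1},\qquad G_\ell=F_\ell/F_{\ell-1},\label{eq:F}\\
E_\ell(z)&=\prod_{u\in\cL_z}(-u)^{-k_\ell}\prod_{v\in\cR_z}(1+v)^{-a_\ell-k_\ell}(1+pv)^{t_\ell-k_\ell+1}.\label{eq:E}
\end{align}

\begin{definition}\label{def:C}
Set
\[
\mathscr C_{\vec y}(\vec z)=\mathcal E_{\vec y}(z_1)\,\Theta(\vec z)\prod_{\ell=1}^m\frac{E_\ell(z_\ell)}{E_{\ell-1}(z_\ell)}\prod_{\ell=2}^m\frac{z_{\ell-1}^L}{z_{\ell-1}^L-z_\ell^L},
\]
where
\[
\Theta(\vec z)=\prod_{v\in\cR_{z_1}}(1+v)^{L-N}\prod_{u\in\cL_{z_m}}(-u)^N\cdot
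\frac{\prod_{\ell=2}^m\Delta(\cR_{z_\ell};\cL_{z_{\ell-1}})}{\prod_{\ell=1}^m\Delta(\cR_{z_\ell};\cL_{z_\ell})}.
\]
\end{definition}

In \cite{Lia22}, $\Theta$ is written as two products whose common factors we have cancelled. Next let
\[
H_z(w)=\begin{cases}q_{z,\RR}(w)/w^N,& w\text{ left},\\ q_{z,\LL}(w)/(1+w)^{L-N},& w\text{ right},\end{cases}
\qquad
f_\ell(w)=\begin{cases}G_\ell(w),& w\text{ left},\\ 1/G_\ell(w),& w\text{ right}.\end{cases}
\]
The function $H_z$ has no zeros, and $H_0=1$.

\begin{definition}\label{def:D}
Let $\mathscr S_1=\cL_{z_1}\cup\cR_{z_2}\cup\cL_{z_3}\cup\cdots$ and $\mathscr S_2=\cR_{z_1}\cup\cL_{z_2}\cup\cR_{z_3}\cup\cdots$, each union having $m$ terms. For $w\in\mathscr S_1\cap\cS_{z_i}$ and $w'\in\mathscr S_2\cap\cS_{z_j}$, put
\begin{align*}
\mathscr K_1(w,w')&=\1_{j\in\{i,\,i-(-1)^i\}}\,
\frac{J(w)f_i(w)H_{z_i}(w)^2\,\big(1-z_{j-(-1)^j}^L/z_j^L\big)}{H_{z_{i-(-1)^i}}(w)\,H_{z_{j-(-1)^j}}(w')\,(w-w')},\\
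\mathscr K_{\vec y}(w',w)&=\1_{i\in\{j,\,j+(-1)^j\}}\,
\frac{J(w')f_j(w')H_{z_j}(w')^2\,\big(1-z_{i+(-1)^i}^L/z_i^L\big)}{H_{z_{j+(-1)^j}}(w')\,H_{z_{i+(-1)^i}}(w)\,(w'-w)}\,\Lambda,
\end{align*}
where $\Lambda=\chi_{\vec y}(w',w;z_1)$ if $i=j=1$, and $\Lambda=1$ otherwise. Then $\mathscr D_{\vec y}(\vec z)=\det(I-\mathscr K_1\mathscr K_{\vec y})$ on $\ell^2(\mathscr S_1)$.
\end{definition}

These definitions depart from those in the arXiv version of \cite{Lia22} in two places. Both changes are necessary.

\begin{remark}[The time exponent]
In \cite{Lia22}, the last exponent in \eqref{eq:F} and \eqref{eq:E} is printed as $t_\ell-k_\ell$. The missing factor $1+pw$ is present in the function $h_1$ of \cite[Section~4.2]{Lia22} but is not carried into the statement. To see that it is needed, take $N=m=k_1=t_1=1$, $L=2$, $y_1=-1$ and $a_1=0$, so that the probability is $p$. If the exponent is $e$, and $u,v$ are the left and right roots, then
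\[
\mathscr C_{\vec y}=\frac{(1+pv)^e}{v-u},\qquad \mathscr D_{\vec y}=1-\frac{(1+pu)^e}{(1+pv)^e}.
\]
The product is $p$ for our value $e=1$, and $0$ for the printed value $e=0$. The change amounts to shifting every $t_\ell$ by one, which is absorbed by the $O(1)$ terms in the scalings of \cite{Lia22}.
\end{remark}

\begin{remark}[Left and right roots]
In \cite{Lia22} the roots are separated by the line $\operatorname{Re}w=w_c$, and it is asserted that $L-N$ of them lie to its left. Whenever this holds, the two definitions agree, because our disc lies to the left of the line. It does hold for small $|z|$, but not always. For $L=3$, $N=2$, $p=0.99$ and $z^3=-5$, we have $r_c^3>24$, while the signs of $q_z$ alternate at $-1,-1.1,-2,-4$. So all three roots lie to the left of the line.
\end{remark}

\section{Remainders modulo the Bethe polynomial}\label{sec:rem}

Let $\cP$ be the space of polynomials in $w$ of degree less than $L$, and let $\mathcal A$ be the ring of rational functions whose finite poles lie in $\{0,-1,-1/p\}$. For $z\neq0$, the factors $w$, $1+w$ and $1+pw$ are invertible modulo $q_z$. Thus each $g\in\mathcal A$ is congruent modulo $q_z$ to a unique $[g]_z\in\cP$, which agrees with $g$ on $\cS_z$ and is analytic in $z\ne0$. If $g$ is a polynomial, then $[g]_z$ is the usual remainder and makes sense at $z=0$ as well.

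Let $\pi:\cP\to\mathbb C^N$ list the coefficients of $w^{N-1},\dots,w^0$. Linear maps act on $N$-fold exterior products factor by factor. With $\bigwedge^N\mathbb C^N=\mathbb C$, the number $\pi(P_1\wedge\dots\wedge P_N)$ is the determinant of $\pi P_1,\dots,\pi P_N$.

\subsection{A martingale}
For $i,k\in\mathbb Z$, $t\ge0$, $h\in\mathcal A$ and $z\ne0$, define the random quantities
\begin{gather*}
\psi_{i,t}(w)=w^{-i}(1+pw)^{N+i-1-t}(1+w)^{x_i(t)+i},\\
\Psi_{k,t}(h;z)=[h\psi_{k-N+1,t}]_z\wedge\dots\wedge[h\psi_{k,t}]_z\in\textstyle\bigwedge^N\cP .
\end{gather*}
Write $\kappa(z)=(-1)^{N-1}z^L$, and let $\mathbb E_t$ be the conditional expectation given the process up to time $t$.

\begin{lemma}\label{lem:mart}
We have
\[
\Psi_{k,t}(h;z)=\kappa(z)\,\Psi_{k+1,t}(h;z)\qquad\text{and}\qquad \mathbb E_t\Psi_{k,t+1}(h;z)=\Psi_{k,t}(h;z).
\]
\end{lemma}

\begin{proof}
Since $x_{i-N}=x_i+L$,
\[
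\psi_{i-N,t}=\frac{w^N(1+w)^{L-N}}{(1+pw)^N}\,\psi_{i,t}\equiv z^L\psi_{i,t}\pmod{q_z}.
\]
Apply this to the first factor of $\Psi_{k,t}$ and move that factor to the end. This gives the first identity.

For the second, fix the configuration at time $t$. Some particle is free because $N<L$. By the first identity we may shift $k$ so that particle $k-N+1$ is free. The $N$ particles $k-N+1,\dots,k$ move independently, so the expectation can be taken in each factor separately. If particle $i$ is free, then
\[
\mathbb E_t\psi_{i,t+1}=\frac{1-p+p(1+w)}{1+pw}\,\psi_{i,t}=\psi_{i,t}.
\]
If it is blocked, then $\psi_{i-1,t}=\frac{w}{1+pw}\psi_{i,t}$, and therefore
\[
\psi_{i,t+1}=\frac{\psi_{i,t}}{1+pw}=\psi_{i,t}-p\,\psi_{i-1,t}.
\]
So the first factor is unchanged, and every other factor changes by a multiple of the preceding one. A unitriangular change of the factors preserves the exterior product.
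\end{proof}

\subsection{The indicator as a Cauchy integral}
Put $\Phi_\ell(z)=\Psi_{k_\ell,t_\ell}(F_\ell;z)$ for $0\le\ell\le m$, and $A_\ell=\{x_{k_\ell}(t_\ell)\ge a_\ell\}$ for $1\le\ell\le m$.

\begin{lemma}\label{lem:cut}
Let $1\le \ell\le m$. For every trajectory and all $0<|\zeta|<r$,
\begin{equation}\label{eq:cut}
\oint_{|z|=r}\frac{z^L}{z^L-\zeta^L}\,\Phi_\ell(z)\dz{z}=\1_{A_\ell}\Phi_\ell(\zeta),
\qquad
\oint_{|z|=r}\pi\Phi_\ell(z)\dz{z}=\1_{A_\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $\ell$ and write $x_i=x_i(t)$. The factors of $\Phi(z)$ are the remainders of
\[
g_i=F\psi_{i,t}=w^{k-i}(1+pw)^{N-k+i}(1+w)^{\mu_i},\qquad \mu_i=x_i+i-k-a,\qquad k-N<i\le k.
\]
The exponents of $w$ and $1+pw$ are nonnegative and add up to $N$. The sequence $x_i+i$ is nonincreasing and drops by $L-N$ over a period, so
\begin{equation}\label{eq:mu}
x_k-a=\mu_k\le\mu_i\le\mu_k+L-N.
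\end{equation}

\smallskip\noindent\textbf{Case 1: $x_k\ge a$.} By \eqref{eq:mu}, every $g_i$ is a polynomial. Division by the monic polynomial $q_z$ shows that $\Phi(z)$ is a polynomial in $z^L$. By Cauchy's formula, the two integrals equal $\Phi(\zeta)$ and $\pi\Phi(0)$. Reduction modulo $q_0=w^N(1+w)^{L-N}$ does not change the coefficients of $w^{N-1},\dots,w^0$, and $g_i=w^{k-i}(1+O(w))$. Thus $\pi\Phi(0)$ is the determinant of a unitriangular matrix and equals $1$.

\smallskip\noindent\textbf{Case 2: $x_k<a$.} Now we divide in increasing powers of $1+w$. As $q_z(-1)=-(1-p)^Nz^L$, we can write
\[
\frac{q_z(w)}{q_z(-1)}=1+\sum_{n=1}^Lb_n(1+w)^n,
\]
where each $b_n$ is a polynomial in $z^{-L}$. Hence $(1+w)^{-s}\equiv-\sum_{n=1}^Lb_n(1+w)^{n-s}$ modulo $q_z$. For $s\ge1$, the exponents on the right lie strictly between $-s$ and $L$. By induction on $s$, the remainder $[(1+w)^n]_z$ is a polynomial in $z^{-L}$ for every integer $n<L$.

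By \eqref{eq:mu}, each $g_i$ is a Laurent polynomial in $1+w$ with top exponent $N+\mu_i\le L+\mu_k<L$. So each $[g_i]_z$ is a polynomial in $z^{-L}$. Moreover,
\[
g_k=(1+pw)^N(1+w)^{\mu_k}\equiv z^{-L}\,w^N(1+w)^{L-N+\mu_k}\pmod{q_z},
\]
and the function multiplying $z^{-L}$ also has top exponent $L+\mu_k<L$. Therefore $\Phi(z)$ is a polynomial in $z^{-L}$ without constant term. Both integrals vanish, as we see by letting $r\to\infty$.
\end{proof}

\section{Proof of the multi-point distribution formula}\label{sec:multi}

\subsection{An \texorpdfstring{$N\times N$}{N by N} determinant formula}
Define linear maps $\iota:\mathbb C^N\to\cP$ and $M_\ell:\cP\to\cP$ by
\[
\iota c=\Big[(1+w)^{L-N}\sum_{i=1}^Nc_i\varphi_i\Big]_{z_1},\qquad M_\ell P=[G_\ell P]_{z_\ell},
\]
and set
\[
\mathcal C(\vec z)=\prod_{\ell=1}^m\kappa(z_\ell)^{k_{\ell-1}-k_\ell}\prod_{\ell=2}^m\frac{z_{\ell-1}^L}{z_{\ell-1}^L-z_\ell^L},
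\qquad
\mathcal D_{\vec y}(\vec z)=\det(\pi M_m\cdots M_1\iota).
\]
Both functions are analytic on $0<|z_m|<\dots<|z_1|$.

\begin{proposition}\label{prop:finite}
For any circles about the origin with $0<|z_m|<\dots<|z_1|$,
\[
\mathbb P_{\vec y}(A_1\cap\dots\cap A_m)=\oint\cdots\oint\mathcal C(\vec z)\,\mathcal D_{\vec y}(\vec z)\,\dz{z_1}\cdots\dz{z_m}.
\]
\end{proposition}

\begin{proof}
Only finitely many trajectories occur up to time $t_m$, so expectations commute with integrals. The two identities of Lemma~\ref{lem:mart} give
\[
\mathbb E_{t_{\ell-1}}\Phi_\ell(z_\ell)
=\kappa(z_\ell)^{k_{\ell-1}-k_\ell}\,\Psi_{k_{\ell-1},t_{\ell-1}}(G_\ell F_{\ell-1};z_\ell)
=\kappa(z_\ell)^{k_{\ell-1}-k_\ell}M_\ell\Phi_{\ell-1}(z_\ell).
\]
Let $U_\ell(z)=\mathbb E[\1_{A_1}\cdots\1_{A_{\ell-1}}\Phi_\ell(z)]$. Then $U_1(z_1)=\kappa(z_1)^{-k_1}M_1\Phi_0(z_1)$. For $\ell\ge2$, condition on time $t_{\ell-1}$ and apply the first identity in \eqref{eq:cut} to $\1_{A_{\ell-1}}\Phi_{\ell-1}(z_\ell)$. This gives
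\[
U_\ell(z_\ell)=\kappa(z_\ell)^{k_{\ell-1}-k_\ell}M_\ell\oint\frac{z_{\ell-1}^L}{z_{\ell-1}^L-z_\ell^L}\,U_{\ell-1}(z_{\ell-1})\dz{z_{\ell-1}}.
\]
By the second identity in \eqref{eq:cut}, the probability we want is $\oint\pi U_m(z_m)\dz{z_m}$. Unwinding the recursion, we obtain the $m$-fold integral of $\mathcal C(\vec z)\,\pi M_m\cdots M_1\Phi_0(z_1)$. Finally, $\psi_{i-N,0}=(1+w)^{L-N}\varphi_i$, so $\Phi_0(z_1)=\iota e_1\wedge\dots\wedge\iota e_N$ for the standard basis $e_1,\dots,e_N$. Hence $\pi M_m\cdots M_1\Phi_0(z_1)=\mathcal D_{\vec y}(\vec z)$.
\end{proof}

\subsection{From the \texorpdfstring{$N\times N$}{N by N} determinant to the Fredholm determinant}
Theorem~\ref{thm:main} follows from Proposition~\ref{prop:finite} and the next identity.

\begin{proposition}\label{prop:fred}
Under the assumptions of Section~\ref{sec:defs}, $\mathcal C(\vec z)\mathcal D_{\vec y}(\vec z)=\mathscr C_{\vec y}(\vec z)\mathscr D_{\vec y}(\vec z)$.
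\end{proposition}

\begin{proof}
Abbreviate $\cL_\ell=\cL_{z_\ell}$ and $\cR_\ell=\cR_{z_\ell}$, and fix an order on each of these sets. Consider unknowns $(c,P_1,\dots,P_m)\in\mathbb C^N\times\cP^m$, with the basis $w^{L-1},\dots,w^0$ in each copy of $\cP$. Put $P_0=(1+w)^{L-N}\sum_ic_i\varphi_i$. Let $T$ and $T_0$ be the square matrices of size $N+mL$ whose rows are the following linear forms:
\[
\begin{array}{c|c|c}
\text{row}&T&T_0\\ \hline
v\in\cR_\ell&P_\ell(v)-G_\ell(v)P_{\ell-1}(v)&-G_\ell(v)P_{\ell-1}(v)\\
u\in\cL_\ell&P_\ell(u)-G_\ell(u)P_{\ell-1}(u)&P_\ell(u)\\
\text{last $N$ rows}&\pi P_m&\pi P_m
\end{array}
\]
The first $mL$ rows are taken in the order $\cR_1,\cL_1,\dots,\cR_m,\cL_m$. We compute $\det T/\det T_0$ in two ways.

\smallskip\noindent\textbf{Step 1: elimination.} The change of unknowns $\widetilde P_\ell=P_\ell-[G_\ell P_{\ell-1}]_{z_\ell}$ has determinant $1$. In the new unknowns, the rows of $T$ indexed by $\cS_{z_\ell}$ evaluate $\widetilde P_\ell$ on $\cS_{z_\ell}$. The last $N$ rows are $\pi M_m\cdots M_1\iota c$ plus terms in the $\widetilde P_\ell$. Moving the $N$ columns of $c$ past the other $mL$ columns makes the matrix block triangular, so
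\[
\det T=(-1)^{mNL}\,\mathcal D_{\vec y}\prod_{\ell=1}^mV(\cR_\ell)V(\cL_\ell)\Delta(\cR_\ell;\cL_\ell).
\]
The matrix $T_0$ is block diagonal. Its blocks have the determinants
\begin{align*}
c:&\quad \mathcal E_{\vec y}(z_1)V(\cR_1)\prod_{v\in\cR_1}\big(-G_1(v)(1+v)^{L-N}\big),\\
P_\ell\ (1\le \ell<m):&\quad V(\cL_\ell)V(\cR_{\ell+1})\Delta(\cL_\ell;\cR_{\ell+1})\prod_{v\in\cR_{\ell+1}}\big(-G_{\ell+1}(v)\big),\\
P_m:&\quad V(\cL_m)\prod_{u\in\cL_m}u^N.
\end{align*}
In particular $T_0$ is invertible. Now remove the minus signs in front of the $G_\ell$, reverse the arguments of each $\Delta(\cL_\ell;\cR_{\ell+1})$, and replace $u$ by $-u$ in the last product. The total sign is $(-1)^{mN+mN(L-N)}=(-1)^{mNL}$. Therefore
\[
\mathcal D_{\vec y}=\frac{\det T}{\det T_0}\cdot\mathcal E_{\vec y}(z_1)\,\Theta(\vec z)\prod_{\ell=1}^m\prod_{v\in\cR_\ell}G_\ell(v).
\]
From $q_z(0)=-z^L$ we get $\kappa(z)=\prod_{v\in\cR_z}v\prod_{u\in\cL_z}(-u)$. Thus $E_\ell(z)=\kappa(z)^{-k_\ell}\prod_{v\in\cR_z}F_\ell(v)$ for $0\le\ell\le m$. Multiplying the last display by $\mathcal C$ gives
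\begin{equation}\label{eq:step1}
\mathcal C\,\mathcal D_{\vec y}=\mathscr C_{\vec y}\,\frac{\det T}{\det T_0}.
\end{equation}

\smallskip\noindent\textbf{Step 2: interpolation.} For $0\le s\le m$, let
\[
X_s=\cL_s\cup\cR_{s+1},\qquad Y_s=\cR_s\cup\cL_{s+1},\qquad n_s=q_{z_s,\LL}\,q_{z_{s+1},\RR}.
\]
In $X_s$ and $Y_s$, the sets with index $0$ or $m+1$ are omitted. In $n_s$ we use $z_0=z_{m+1}=0$. Each of the families $(X_s)$ and $(Y_s)$ is a partition of $\mathscr S_1\cup\mathscr S_2$. For $w\in X_s$, put $\xi(w)=P_s(w)$.

Divide each row $v\in\cR_\ell$ of both $T$ and $T_0$ by $-G_\ell(v)$, which does not change the ratio of the determinants. Then $T_0$ lists $\xi$ and $\pi P_m$, while $T$ lists
\[
\xi(w')-f_j(w')P_s(w')\qquad(w'\in Y_s\cap\cS_{z_j})
\]
and $\pi P_m$. The map $TT_0^{-1}$ leaves the last $N$ coordinates unchanged. Its determinant is therefore that of its restriction to the subspace $\pi P_m=0$, on which $w^N$ divides $P_m$. On this subspace,
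\begin{equation}\label{eq:lagr}
P_s(w')=\sum_{w\in X_s}\frac{n_s(w')\,\Lambda_s(w,w')}{n_s'(w)\,(w'-w)}\,\xi(w)\qquad(w'\in Y_s),
\end{equation}
where $\Lambda_0(w,w')=\chi_{\vec y}(w,w';z_1)$ and $\Lambda_s=1$ for $s\ge1$. For $0<s<m$ this is Lagrange's formula for $P_s$, and for $s=m$ it is Lagrange's formula for $P_m/w^N$. For $s=0$ it follows from Cramer's rule, which gives, for $u\in\cL_1$ and every $i$,
\[
\varphi_i(u)=\sum_{v\in\cR_1}\varphi_i(v)\,\chi_{\vec y}(v,u;z_1)\prod_{v'\in\cR_1\setminus\{v\}}\frac{u-v'}{v-v'}.
\]
Consequently $\det T/\det T_0=\det(I-K)$, where
\[
K(w',w)=\frac{f_j(w')\,n_s(w')\,\Lambda_s(w,w')}{n_s'(w)\,(w'-w)}\qquad(w\in X_s,\ w'\in Y_s\cap\cS_{z_j}),
\]
and all other entries of $K$ are zero.

\smallskip\noindent\textbf{Step 3: the kernel.} For a root $w\in\cS_{z_i}$, write $i^\pm=i\pm1$ if $w$ is left, and $i^\pm=i\mp1$ if $w$ is right. Thus $i^\pm=i\mp(-1)^i$ on $\mathscr S_1$, and $i^\pm=i\pm(-1)^i$ on $\mathscr S_2$. Consider the matrix
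\[
\mathscr K=\begin{pmatrix}0&\mathscr K_1\\ \mathscr K_{\vec y}&0\end{pmatrix}
\]
indexed by $\mathscr S_1\cup\mathscr S_2$. Definition~\ref{def:D} says that
\[
\mathscr K(w,w')=\frac{J(w)f_i(w)H_{z_i}(w)^2\,\big(1-z_{j^-}^L/z_j^L\big)\,\Lambda_s(w,w')}{H_{z_{i^+}}(w)\,H_{z_{j^-}}(w')\,(w-w')}
\]
when $w\in X_s\cap\cS_{z_i}$ and $w'\in Y_s\cap\cS_{z_j}$ for some $s$, and that all other entries are zero.

By the definition of $H_z$, we have $n_s=q_{z_s}H_{z_{s+1}}/H_{z_s}$ at left points and $n_s=q_{z_{s+1}}H_{z_s}/H_{z_{s+1}}$ at right points. For $w$ and $w'$ as above, \eqref{eq:atroot} now gives
\[
n_s'(w)=\frac{q_0(w)}{J(w)}\,\frac{H_{z_{i^+}}(w)}{H_{z_i}(w)},\qquad
n_s(w')=q_0(w')\Big(1-\frac{z_{j^-}^L}{z_j^L}\Big)\frac{H_{z_j}(w')}{H_{z_{j^-}}(w')}.
\]
Put $d(w)=q_0(w)f_i(w)H_{z_i}(w)\ne0$ for $w\in\cS_{z_i}$. Substituting the last display into $K$, we find
\[
K(w',w)=-\frac{d(w')}{d(w)}\,\mathscr K(w,w').
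\]
So $-K$ is conjugate to the transpose of $\mathscr K$, and
\[
\frac{\det T}{\det T_0}=\det(I-K)=\det(I+\mathscr K)=\det(I-\mathscr K_1\mathscr K_{\vec y})=\mathscr D_{\vec y}.
\]
Together with \eqref{eq:step1}, this proves the proposition, and hence Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{BFS08}

\bibitem[ACS26]{ACS26} A.~Aggarwal, I.~Corwin and D.~Schmid. Periodic directed landscape. arXiv:2607.18104, 2026.

\bibitem[BL18]{BL18} J.~Baik and Z.~Liu. Fluctuations of TASEP on a ring in relaxation time scale. \emph{Comm. Pure Appl. Math.} 71 (2018), 747--813.

\bibitem[BL19]{BL19} J.~Baik and Z.~Liu. Multipoint distribution of periodic TASEP. \emph{J. Amer. Math. Soc.} 32 (2019), 609--674.

\bibitem[BL21]{BL21} J.~Baik and Z.~Liu. Periodic TASEP with general initial conditions. \emph{Probab. Theory Related Fields} 179 (2021), 1047--1144.

\bibitem[BLL26]{BLL26} J.~Baik, Y.~Liao and Z.~Liu. Periodic KPZ fixed point with general initial conditions. arXiv:2603.01964, 2026.

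\bibitem[BW00]{BW00} E.~L.~Basor and H.~Widom. On a Toeplitz determinant identity of Borodin and Okounkov. \emph{Integral Equations Operator Theory} 37 (2000), 397--401.

\bibitem[BFS08]{BFS08} A.~Borodin, P.~L.~Ferrari and T.~Sasamoto. Large time asymptotics of growth models on space-like paths II: PNG and parallel TASEP. \emph{Comm. Math. Phys.} 283 (2008), 417--449.

\bibitem[Lia22]{Lia22} Y.~Liao. Multi-point distribution of discrete time periodic TASEP. \emph{Probab. Theory Related Fields} 182 (2022), 1053--1131. Numbering and quoted formulas refer to arXiv:2011.07726.

\bibitem[LT26]{LT26} Z.~Liu and T.~Tripathi. A determinant identity for the sum of contour integral matrices. arXiv:2604.24747, 2026.

\bibitem[Pet26]{Pet26} L.~Petrov. A Borodin--Okounkov--Geronimo--Case identity for tilted Toeplitz minors. arXiv:2605.24976, 2026.

\bibitem[PP07]{PP07} A.~M.~Povolotsky and V.~B.~Priezzhev. Determinant solution for the totally asymmetric exclusion process with parallel update II. Ring geometry. arXiv:0706.1890, 2007.

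\bibitem[Pro16]{Pro16} S.~Prolhac. Finite-time fluctuations for the totally asymmetric exclusion process. \emph{Phys. Rev. Lett.} 116 (2016), 090601.

\bibitem[Pro20]{Pro20} S.~Prolhac. Riemann surface for TASEP with periodic boundaries. arXiv:2006.15096, 2020.

\bibitem[Sch97]{Sch97} G.~M.~Sch\"utz. Exact solution of the master equation for the asymmetric exclusion process. \emph{J. Stat. Phys.} 88 (1997), 427--445.

\end{thebibliography}

\end{document}
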